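\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{{\cal W}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Hashing protocol for distilling arbitrary multipartite pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a hashing protocol that distills any fully entangled multipartite pure state $\psi$, whether or not it is a stabilizer state. From a mixed state $\rho$ at trace distance $\delta$ from $\psi$, the yield is at least $1-H(\rho)/g(\psi)-O(\delta)$, where $H$ is the entropy and $g(\psi)>0$ is the rate at which $\psi$ converts into cat states. The loss is thus $O(\delta\log(1/\delta))$, and we prove that this order is optimal for every $\psi$. For CSS states, the same method gives a linear programming problem whose yield is never below that of Hostens, Dehaene and De Moor. We determine the optimal yield exactly for a class of noisy graph states. This class contains states for which the earlier yield is zero and the optimum is arbitrarily close to one.
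\end{abstract}

\maketitle

\section{Introduction}

Quantum networks rely on pure entangled states that are shared by several remote parties. Some of these, such as cat (GHZ) states and graph states, are stabilizer states. Most are not: W states, Dicke states and general hypergraph states are familiar examples.

Any such state becomes mixed when it is sent through imperfect channels, and must then be distilled by local operations and classical communication (LOCC). The hashing protocol for Bell states \cite{BDSW} does this at a price set by the entropy of the noise. In particular, its yield tends to one as the noise vanishes.

In this paper, we show that this behavior holds for every pure state that is fully entangled, i.e.\ not a product across any bipartition. A general state has no stabilizer of product operators. Two copies of it always have one, namely the operator that swaps them. We hash the eigenvalues of this operator, discard the antisymmetric pairs and keep both members of each symmetric pair. Each round roughly halves the noise, so the costs of the rounds have a finite sum.

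Hashing was extended to cat states and Calderbank-Shor-Steane (CSS) states in Refs.~\cite{MS,ADB,CL}. Hostens, Dehaene and De Moor \cite{HDD} raised the yield for CSS states to the solution of a linear programming (LP) problem, and breeding protocols for all stabilizer states followed \cite{KMBD,HDD2}. Beyond stabilizer states, recurrence protocols are known for special families \cite{MB,CKDV,VG}, but they do not give an asymptotic yield close to one. A detour through Bell pairs does not do so either, because that conversion is in general irreversible \cite{LPSW}. The closest general result is due to Schmitt and Sutter \cite{SS}. They use quantum search to convert any bipartite state into any other at distance $\delta$, at a cost of $O(\sqrt\delta\log(1/\delta))$ Bell pairs per copy.

We go beyond these results in two ways. First, we treat all fully entangled pure targets, for any number of parties and arbitrary weak noise. The loss is $O(\delta\log(1/\delta))$, which is almost quadratically smaller than the bound obtained by search, and we prove that this order cannot be improved. To our knowledge, no yield tending to one had been established even for the three-qubit W state. Second, for CSS states we allow different groups of parties to use different hash functions. This enlarges the LP problem of Ref.~\cite{HDD} and can reduce the loss by an unbounded factor.

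Several ingredients are borrowed. Purification by symmetrization goes back to Ref.~\cite{Bar}. Iterated swap tests with a single output are analyzed in Ref.~\cite{Chi}, and a distributed swap test that consumes one Bell pair is studied in Ref.~\cite{ZZWB}. Paying only the entropy of a test is the idea behind Ref.~\cite{VV}. Our last two steps adapt distributed search \cite{BCW,SS} and the cheap implementation of weak gates \cite{CDKL}.

Section~\ref{secprel} fixes notation and collects the facts we need. Section~\ref{sectests} describes the measurements. The protocol and its yield are stated in section~\ref{secprot} and the yield is derived in section~\ref{secyield}. Section~\ref{secex} treats the W state and graph states, and two technical steps are proved in the appendices. The results can be read from sections~\ref{secprot} and~\ref{secex}.

\section{Preliminaries}\label{secprel}

\subsection{Asymptotic conversions}

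There are $n\geq2$ parties with finite-dimensional systems, and classical communication is unrestricted. We write $\psi$ for $|\psi\rangle\langle\psi|$ and $\rho_T$ for the reduced state of a set $T$ of parties. Logarithms are to base 2, $H$ is the Shannon or von Neumann entropy and $h$ is the binary entropy. The cat state is $|G\rangle=(|0\ldots0\rangle+|1\ldots1\rangle)/\sqrt2$.

For states $\alpha_i$ and $\beta$, the notation
\[\sum_i a_i\alpha_i\geq b\beta\]
has the following meaning. For every $\nu>0$ and all large $k$, some LOCC map takes $\bigotimes_i\alpha_i^{\otimes\lceil(a_i+\nu)k\rceil}$ to within trace distance $\nu$ of $\beta^{\otimes\lceil bk\rceil}$. The error refers to the entire output. Such relations can be scaled and chained, and they are preserved under limits of the coefficients. The optimal yield $\Gamma(\rho\to\psi)$ is the supremum of all $\gamma$ with $\rho\geq\gamma\psi$.

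For a fully entangled $\psi$, we define
\[g(\psi)=\Gamma(\psi\to G),\qquad E(\psi)=\min_T H(\psi_T)>0,\]
where $T$ runs through the nonempty proper sets of parties. We will use four known facts.

(i) A cat state gives a Bell pair between any two chosen parties, so it pays for the teleportation of one qubit. Copies of $\psi$ give Bell pairs between any two chosen parties at a rate of at least $E(\psi)$ \cite{SVW,HOW}. Hence
\[E(\psi)/(n-1)\leq g(\psi)\leq E(\psi).\]

(ii) The state $|\chi_t\rangle=\cos t\,|0\ldots0\rangle+i\sin t\,|1\ldots1\rangle$ satisfies $h(\sin^2t)\,G\geq\chi_t$ \cite{BPRST}.

(iii) Let $\omega$ be the result of dephasing $\rho$ in an orthonormal basis of the joint system of $T$. Then $\omega$ is separable across this cut, and the relative entropy of $\rho$ with respect to $\omega$ is $H(\omega)-H(\rho)$. The relative entropy of entanglement is subadditive and bounds the distillable entanglement \cite{VP,HHH}. So $\rho+cG\geq w\psi$ implies
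\begin{equation}\label{cut}
wH(\psi_T)\leq H(\omega)-H(\rho)+c.
\end{equation}

(iv) Multipartite squashed entanglement is an additive, asymptotically continuous LOCC monotone \cite{Yang}. It is at most $\sum_iH(\rho_i)-H(\rho)$, with equality for pure states. Therefore
\begin{equation}\label{squash}
\Gamma(\rho\to\psi)\sum_{i=1}^nH(\psi_i)\leq\sum_{i=1}^nH(\rho_i)-H(\rho).
\end{equation}

\subsection{Borrowing pure states}

We will describe our protocols in breeding form, where some pure copies are invested at the start. No such supply is actually needed: for a fully entangled $\psi$,
\begin{equation}\label{borrow}
\rho+m\psi\geq w\psi\quad\Rightarrow\quad\Gamma(\rho\to\psi)\geq w-m.
\end{equation}
The proof adapts a bipartite argument of Ref.~\cite{SS}. We may assume $w>m>0$. Reinvesting the output $N$ times gives
\begin{equation}\label{reinvest}
N\rho+m\psi\geq[m+N(w-m)]\psi.
\end{equation}
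By (i), $cG\geq m\psi$ for some $c$. For $N$ large enough, (\ref{reinvest}) then gives $N\rho+cG\geq c'G$ with $c'>c$. So there are integers $s'>s$ and an LOCC map that turns finitely many copies of $\rho$, together with $G^{\otimes s}$, into a state whose overlap with $G^{\otimes s'}$ exceeds $1/2$.

Now replace every input $G$ by the equal mixture $\bar G$ of $|0\ldots0\rangle$ and $|1\ldots1\rangle$, which can be prepared by LOCC. Since $2\bar G-G$ is positive, the overlap still exceeds $2^{-s-1}\geq2^{-s'}$. Converting cat states into Bell pairs, any two parties obtain a state whose overlap with a maximally entangled state of Schmidt rank $2^{s'}$ exceeds $2^{-s'}$. Such a state is distillable at a positive rate \cite{HH,BDSW}. By teleportation, $a\rho\geq m\psi$ for some finite $a$. With (\ref{reinvest}) we find $(a+N)\rho\geq N(w-m)\psi$, and $N\to\infty$ proves (\ref{borrow}).

\section{Local measurement of product symmetries}\label{sectests}

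In this section, we construct the measurements from which the protocol is built.

Let ${\cal D}$ be a subspace of $\Z_2^n$, and suppose the parties share the uniform superposition of all $|x\rangle$ with $x\in{\cal D}^\perp$. We call this state the mask. Party $i$ has a Hermitian unitary $Q_i$ on its data, with eigenvalues $(-1)^{q_i}$. It adds $q_i$ coherently to its mask qubit, measures that qubit in the computational basis and announces the outcome $y_i$. The Kraus operator on the data is proportional to $\sum_{q\in y+{\cal D}^\perp}\Pi_q$, where $\Pi_q$ are the joint eigenprojectors of the $Q_i$. This sum is the projector on which
\begin{equation}\label{mask}
Q_1^{u_1}\otimes\ldots\otimes Q_n^{u_n}=(-1)^{u^Ty}\quad\mbox{for all}~u\in{\cal D}.
\end{equation}
So these products are measured, and their joint eigenstates are not disturbed. For ${\cal D}=\{0\ldots0,1\ldots1\}$, the mask equals $G$ up to Hadamard gates. One cat state thus pays for the measurement of one product of local Hermitian unitaries.

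Next, let a state $\tau$ commute with $r$ commuting Hermitian unitaries. Then $\tau=\sum_bp(b)\tau_b$, where the syndrome $b\in\Z_2^r$ labels their joint eigenspaces. We may regard $k$ copies of $\tau$ as $\tau_{b_1}\otimes\ldots\otimes\tau_{b_k}$ with an unknown matrix $B=[b_1\cdots b_k]$.

A \emph{test} is a linear map $\Lambda$ on $(\Z_2^r)^t$, together with a procedure that reveals $\Lambda(Ba_1,\ldots,Ba_t)$ for any chosen $a_1,\ldots,a_t\in\Z_2^k$ without disturbing the copies. For a subspace $\W$ of $\Z_2^r$, we set
\[d_\Lambda(\W)=\dim\Lambda(\W\times\ldots\times\W).\]
We use three kinds of tests.

\emph{Swap tests.} Take $\tau=\rho\otimes\rho$ for an arbitrary $\rho$. It commutes with the swap of the two copies, which is the tensor product of the $n$ local swaps. Here $r=1$. Let $Q_i$ be the product of the local swaps of party $i$ over the pairs selected by $a\in\Z_2^k$. One cat state then reveals $Ba$, so $\Lambda$ is the identity.

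\emph{CSS tests.} Let $\psi$ be the CSS state stabilized by $\sigma_z^u$ for $u\in{\cal Z}$ and by $\sigma_x^u$ for $u\in{\cal X}={\cal Z}^\perp$. Here $\sigma^u$ denotes $\sigma^{u_1}\otimes\sigma^{u_2}\otimes\ldots$\,. A syndrome $b$ assigns phase bits $b^z(u)$ and $b^x(u)$ to these operators. Let $\mu_1,\ldots,\mu_t$ be a basis of
\[{\cal M}_z=\{\mu\in\Z_2^n~|~\mu\odot u\in{\cal X}~\mbox{for all}~u\in{\cal Z}\},\]
where $\odot$ is the elementwise product. Given $a_0,\ldots,a_t\in\Z_2^k$, party $i$ takes
\[Q_i\propto\sigma_z^{a_0}\,\sigma_x^{\sum_l(\mu_l)_ia_l}\]
on its $k$ qubits, with a phase that makes $Q_i$ Hermitian. The mask for ${\cal D}={\cal Z}$ is $\psi$ itself. Up to a known sign, each operator in (\ref{mask}) is a product of stabilizers of the $k$ copies. So one copy of $\psi$ reveals
\[(Ba_0)^z(u)+\sum_{l=1}^t(Ba_l)^x(\mu_l\odot u)\quad\mbox{for all}~u\in{\cal Z}.\]
For this test we write $d_\Lambda=d_z$. By duality, $d_z(\W)$ is the codimension in ${\cal Z}$ of the space ${\cal G}_z(\W)$ of all $u$ that satisfy
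\begin{equation}\label{Gz}
\beta^z(u)=\beta^x(\mu\odot u)=0\quad\mbox{for all}~\mu\in{\cal M}_z
\end{equation}
and all $\beta\in\W$. Exchanging $z$ and $x$ gives a second test, with $d_x(\W)$ and ${\cal G}_x(\W)$. These two tests are the breeding versions of the measurements of Ref.~\cite{HDD}.

\emph{Packing tests.} Let $\psi$ be a stabilizer state. A packing $P$ is a set of stabilizers with disjoint supports, such that one copy of $\psi$ can be converted by LOCC into cat states on all these supports simultaneously. Each cat state measures its own stabilizer, multiplied over its own selection $a_l$ of the copies. This is a test that costs one copy of $\psi$. Its dimension $d_P(\W)$ is the number of stabilizers in $P$ whose phase bit is not identically zero on $\W$.

\section{Protocol}\label{secprot}

We now describe the protocol for a general target $\psi$ and state the results. The parties hold many copies of a known state $\rho$. Let its largest eigenvalue be $1-\eta>1/2$, with eigenvector $\phi$. At the start, all copies form a single batch.
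\begin{enumerate}
\item The copies in each batch are arranged in pairs. Random swap tests determine which pairs are symmetric and which are antisymmetric.
\item The antisymmetric pairs are discarded. The first members of the symmetric pairs form one new batch and the second members form another.
\item Steps 1 and 2 are carried out $J$ times. Different batches are never combined.
\item The few remaining copies that are orthogonal to $\phi$ are located by quantum search and replaced.
\item If $\phi\neq\psi$, every copy is rotated from $\phi$ to $\psi$.
\end{enumerate}
All steps are paid for with cat states, which are recovered from part of the output. The number of copies goes to infinity first, and $J$ afterwards.

Starting from $\rho^{(0)}=\rho$ and $w_0=1$, define
\begin{equation}\label{rec}
\begin{array}{rcl}
q_j&=&[1-\tr(\rho^{(j)})^2]/2,\\[1mm]
\rho^{(j+1)}&=&[\rho^{(j)}+(\rho^{(j)})^2]/[2(1-q_j)],\\[1mm]
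w_{j+1}&=&(1-q_j)w_j,
\end{array}
\end{equation}
and put
\[w=\lim_{j\to\infty}w_j,\qquad c=\frac12\sum_{j=0}^\infty w_jh(q_j).\]
The following three results are proved in the next section.

\emph{Result 1.} Steps 1--4 achieve $\rho+cG\geq w\phi$, where
\begin{equation}\label{wc}
w\geq1-2\eta,\qquad c\leq\frac{\eta}{1-\eta}\log\frac{e^2}{\eta}.
\end{equation}
These bounds depend neither on the dimensions nor on $n$. If $\phi$ is fully entangled, then
\begin{equation}\label{explicit}
\Gamma(\rho\to\phi)\geq1-2\eta-\frac{\eta\log(e^2/\eta)}{(1-\eta)g(\phi)}.
\end{equation}

\emph{Result 2.} Let $\psi$ be any fully entangled pure state. Every state $\rho$ on the same space, with $\delta=\frac12\|\rho-\psi\|_1$, satisfies
\begin{equation}\label{lower}
\Gamma(\rho\to\psi)\geq1-\frac{H(\rho)}{g(\psi)}-O(\delta).
\end{equation}
If each $\rho_i$ is supported within the support of $\psi_i$, which is automatic for qubits, then also
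\begin{equation}\label{upper}
\Gamma(\rho\to\psi)\leq1-\frac{H(\rho)}{\sum_iH(\psi_i)}+O(\delta).
\end{equation}
The implied constants depend only on $\psi$ and the local dimensions.

For CSS states, one can use the other two kinds of tests instead. The parties apply random CSS tests and packing tests until $B$ is known, and then correct every copy with local Pauli operations.

\emph{Result 3.} Let $\psi$ be a fully entangled CSS state and let $\rho$ be diagonal in its stabilizer basis, with random syndrome $b$. Then $\Gamma(\rho\to\psi)\geq1-m$, where $m$ solves the following LP problem in nonnegative variables:
\begin{equation}\label{LP}
\begin{array}{ll}
\mbox{minimize}&m=m_z+m_x+\sum_Pm_P\\[1mm]
\mbox{subject to}&m_zd_z(\W)+m_xd_x(\W)\\
&\quad+\sum_Pm_Pd_P(\W)\geq H(b\,|\,b+\W)\\[1mm]
&\mbox{for all subspaces}~\W~\mbox{of}~\Z_2^n.
\end{array}
\end{equation}
Here $H(b\,|\,b+\W)$ is the entropy of $b$ given its coset. This yield is at least that of the LP problem of Ref.~\cite{HDD}.

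\section{Calculating the yield}\label{secyield}

We first count the tests needed to identify all syndromes, which proves Result~3. We then analyze one round of swap tests and add up the rounds. The last subsection contains the upper bounds.

\subsection{Number of tests}\label{secelim}

The argument follows the elimination scheme of Refs.~\cite{BDSW,HDD}. Consider finitely many tests, with $\sum_\Lambda d_\Lambda(\W)\geq1$ for every $\W\neq\{0\}$, and rates that satisfy
\begin{equation}\label{rates}
\sum_\Lambda m_\Lambda d_\Lambda(\W)\geq H(b\,|\,b+\W)\quad\mbox{for all}~\W.
\end{equation}
Apply test $\Lambda$ a total of $\lceil(m_\Lambda+\nu)k\rceil$ times, with independent uniformly random vectors $a_l$. We show that this identifies $B$ with probability tending to one.

Call $B$ typical if, for every $\W$ including $\{0\}$, its sequence of cosets $b_l+\W$ has a probability within a factor $2^{k\nu/3}$ of $2^{-kH(b+\W)}$. By the law of large numbers, the true $B$ is typical with probability tending to one. Comparing probabilities shows that at most $2^{k[H(b|b+\W)+2\nu/3]}$ typical matrices then have the same cosets as $B$.

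Let $B'\neq B$ be typical and let $\W$ be the column space of $B'-B$. The vectors $(B'-B)a_l$ are independent and uniform on $\W$. So one use of $\Lambda$ fails to distinguish $B'$ from $B$ with probability $2^{-d_\Lambda(\W)}$. By (\ref{rates}), $B'$ survives all tests with probability at most $2^{-k[H(b|b+\W)+\nu]}$. Each $\W$ therefore contributes at most $2^{-k\nu/3}$ to the failure probability. The number of subspaces does not depend on $k$, and the claim follows.

For a CSS state, $d_z(\W)+d_x(\W)\geq1$ whenever $\W\neq\{0\}$. A solution of (\ref{LP}) thus gives $\rho+m\psi\geq\psi$, and (\ref{borrow}) gives the yield $1-m$.

It remains to compare with Ref.~\cite{HDD}. In our notation, its constraints are
\[d_zm_z+d_xm_x\geq H(b\,|\,b+{\cal J}^\perp)\]
for all subspaces ${\cal G}_z\subseteq{\cal Z}$ and ${\cal G}_x\subseteq{\cal X}$, of codimensions $d_z$ and $d_x$. The space ${\cal J}^\perp$ consists of all $\beta$ that satisfy (\ref{Gz}) for every $u\in{\cal G}_z$, and the corresponding condition for ${\cal G}_x$. (The blocks $G_z$ and $U$ of the matrix $J$ in that paper span the coordinates of $u$ and $\mu\odot u$.) Given $\W$, choose ${\cal G}_z={\cal G}_z(\W)$ and ${\cal G}_x={\cal G}_x(\W)$. Then $\W\subseteq{\cal J}^\perp$, so $H(b\,|\,b+\W)\leq H(b\,|\,b+{\cal J}^\perp)$. Every feasible point of Ref.~\cite{HDD} is therefore feasible for (\ref{LP}), with all $m_P=0$. This proves Result~3.

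\subsection{One round of swap tests}

Consider $k$ pairs of copies of $\rho^{(j)}$, and let $F$ be the swap. A pair is antisymmetric with probability $q_j$. By section~\ref{secelim}, $h(q_j)$ cat states per pair suffice to identify the symmetric pairs. Up to a vanishing error, we obtain $(1-q_j)k-o(k)$ independent pairs in the state
\[\frac{(\rho^{(j)}\otimes\rho^{(j)})(I+F)}{2(1-q_j)}.\]
Both marginals of this state equal $\rho^{(j+1)}$. Each new batch, taken by itself, therefore consists of independent copies of $\rho^{(j+1)}$.

The two batches are correlated with each other. This does no harm, because the target is pure. Suppose that $\rho^{(j+1)}+c'G\geq w'\phi$, and run this conversion separately on both batches. Each output has overlap at least $1-\nu$ with the projector $\Phi$ on the desired copies of $\phi$. Since
\[I-\Phi\otimes\Phi\leq(I-\Phi)\otimes I+I\otimes(I-\Phi),\]
the joint output has overlap at least $1-2\nu$ with $\Phi\otimes\Phi$. Counting per copy, we conclude that
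\begin{equation}\label{round}
\rho^{(j)}+\left[\tfrac12h(q_j)+(1-q_j)c'\right]G\geq(1-q_j)w'\phi.
\end{equation}

\subsection{Total cost}

All $\rho^{(j)}$ have $\phi$ as an eigenvector. Call its eigenvalue $\lambda_j=1-\eta_j$, and let $s_j\leq\eta_j^2$ be the sum of the squares of the other eigenvalues. From (\ref{rec}),
\begin{equation}\label{eig}
\begin{array}{rcl}
w_{j+1}\lambda_{j+1}&=&w_j(\lambda_j+\lambda_j^2)/2,\\[1mm]
w_{j+1}\eta_{j+1}&=&w_j(\eta_j+s_j)/2.
\end{array}
\end{equation}
If $\lambda_j>1/2$, then $\tr(\rho^{(j)})^2\leq\lambda_j$ and hence $\lambda_{j+1}\geq\lambda_j$. So $\eta_j\leq\eta$ for all $j$.

Subtract the two lines of (\ref{eig}) and use $\lambda_j^2-\eta_j^2=1-2\eta_j$. This shows that $w_j(1-2\eta_j)$ is nondecreasing, which gives $w\geq1-2\eta$. The second line also gives
\[w_j\eta_j\leq\eta\kappa^j,\qquad\kappa=(1+\eta)/2.\]
In particular, $\eta_j\to0$.

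We have $q_j\leq(1-\lambda_j^2)/2\leq\eta_j$. Since $h$ is concave and increasing on $[0,1/2]$,
\[w_jh(q_j)\leq h(w_j\eta_j)\leq h(\eta\kappa^j)\leq\eta\kappa^j\log\frac{e}{\eta\kappa^j}.\]
Summing over $j$ yields
\[c\leq\frac{\eta}{1-\eta}\left[\log\frac e\eta+\frac{\kappa\log(1/\kappa)}{1-\kappa}\right].\]
The last fraction is at most $\log e$, which proves (\ref{wc}).

In Appendix~\ref{appsearch} we show that step~4 achieves $\rho^{(J)}+\xi_JG\geq\phi$, with $\xi_J\to0$ as $\eta_J\to0$. Applying (\ref{round}) for $j=J-1,\ldots,0$ gives
\[\rho+\Big[\frac12\sum_{j<J}w_jh(q_j)+w_J\xi_J\Big]G\geq w_J\phi.\]
The dimensions and $n$ enter only through $\xi_J$, which disappears as $J\to\infty$. So $\rho+cG\geq w\phi$. The cat states can be made from $c/g(\phi)$ copies of $\phi$, and (\ref{borrow}) gives (\ref{explicit}). This proves Result~1.

Now let $\rho$ be at distance $\delta$ from $\psi$. It suffices to treat small $\delta$. We have $\eta\leq1-\langle\psi|\rho|\psi\rangle\leq\delta$. The distance between $\rho$ and $\phi$ is $\eta$, so $\phi$ is within $2\delta$ of $\psi$. By Appendix~\ref{approt}, step~5 costs $O(\delta)$ cat states per copy. Moreover, $H(\rho)\geq h(\eta)$, so (\ref{wc}) implies $c\leq H(\rho)+O(\delta)$. Altogether,
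\[\rho+[H(\rho)+O(\delta)]G\geq(1-2\delta)\psi,\]
and (\ref{lower}) follows from (\ref{borrow}).

\subsection{Optimality}

Under the support condition of Result~2, we may restrict party $i$ to the support of $\psi_i$. Entropy is smooth near a state of full rank, so $H(\rho_i)=H(\psi_i)+O(\delta)$. Inserting this in (\ref{squash}) proves (\ref{upper}).

As an application, let $\rho=(1-\epsilon)\psi+\epsilon\sigma$, where $\sigma\neq\psi$ is any fixed state that satisfies the support condition. Then $\delta\leq\epsilon$ and $\eta=\epsilon(1-\langle\psi|\sigma|\psi\rangle)+O(\epsilon^2)$. In fixed dimension, $H(\rho)=h(\eta)+O(\eta)$. The two bounds of Result~2 therefore give
\[1-\Gamma(\rho\to\psi)=\Theta(\epsilon\log(1/\epsilon))\quad\mbox{as}~\epsilon\to0.\]

For the worst noise, even the leading constant of the cat state cost in (\ref{wc}) is optimal. Let $\phi$ be fully entangled, and take its Schmidt decomposition $\sum_l\sqrt{p_l}|l\rangle|l\rangle$, with all $p_l>0$, across a cut of entropy $E(\phi)$. Choose $\phi'$ orthogonal to $\phi$ in the span of the $|l\rangle|l\rangle$, and let $\rho=(1-\eta)\phi+\eta\phi'$. Dephasing in the Schmidt basis gives $H(\omega)=E(\phi)+O(\eta)$. By (\ref{cut}), any conversion $\rho+\tilde cG\geq\tilde w\phi$ obeys
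\[\tilde c+(1-\tilde w)E(\phi)\geq h(\eta)-O(\eta).\]
Keeping a fraction $1-O(\eta)$ of the copies thus requires $\eta\log(1/\eta)-O(\eta)$ cat states, which matches (\ref{wc}).

Setting $\tilde c=0$ shows that the coefficient $1/g$ in (\ref{lower}) cannot be replaced by anything below $1/E$. It is therefore optimal whenever $g=E$, and always within a factor $n-1$ of optimal.

\section{Two examples}\label{secex}

\subsection{The W state}

Let $|\psi\rangle=(|001\rangle+|010\rangle+|100\rangle)/\sqrt3$ and $\rho=(1-\eta)\psi+\eta\sigma$, where $\sigma$ is any state orthogonal to $\psi$. This includes white noise. It is known that $g(\psi)\geq\log(3/2)$ \cite{SVW,VC}. By (\ref{explicit}), the yield exceeds $0.81$ at $\eta=10^{-2}$ and $0.97$ at $\eta=10^{-3}$.

Since $\sum_iH(\psi_i)=3h(1/3)$, Result~2 gives
\[0.36\leq\frac{1-\Gamma(\rho\to\psi)}{\eta\log(1/\eta)}\leq1.71\]
for all sufficiently small $\eta$, whatever $\sigma$ is.

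\subsection{Graph states with correlated dephasing}

Let $\psi$ be the graph state of a connected graph without triangles. This includes the two-colorable graph states, which are locally equivalent to CSS states. The stabilizer $K_v$ acts as $\sigma_x$ on vertex $v$ and as $\sigma_z$ on its neighbors. Let $A$ be a set of vertices at mutual distance at least four. The state $\rho$ results from an error $\sigma_z^b$ on $A$, where $b\in\Z_2^A$ has an arbitrary distribution. We show that
\begin{equation}\label{exact}
\Gamma(\rho\to\psi)=1-\max_{\emptyset\neq T\subseteq A}\frac{H(b_T\,|\,b_{A\setminus T})}{|T|}.
\end{equation}

A $\sigma_z$ measurement deletes a vertex from the graph, up to local corrections \cite{HEB}. Delete every vertex that is neither in $A$ nor adjacent to $A$. What remains is a disjoint union of stars, and each star is locally equivalent to a cat state. So $P=\{K_v~|~v\in A\}$ is a packing, and $b$ is the syndrome of these stabilizers.

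For a subspace $\W\subseteq\Z_2^A$, let $T$ be the set of coordinates that are not identically zero on $\W$. Then $d_P(\W)=|T|$. The coset $b+\W$ determines $b_{A\setminus T}$, so $H(b\,|\,b+\W)\leq H(b_T|b_{A\setminus T})$. Hence (\ref{rates}) holds when $m_P$ equals the maximum in (\ref{exact}). With (\ref{borrow}), the right hand side of (\ref{exact}) is achievable.

For the converse, fix $T\subseteq A$. Its vertices have disjoint nonempty neighborhoods outside $T$, so $H(\psi_T)=|T|$. Dephasing $T$ in the computational basis makes $b_T$ uniform and independent of $b_{A\setminus T}$. Therefore $H(\omega)=|T|+H(b_{A\setminus T})$, whereas $H(\rho)=H(b)$. Now (\ref{cut}) gives $|T|\,\Gamma\leq|T|-H(b_T|b_{A\setminus T})$, which proves (\ref{exact}).

For a comparison, take a ring of $4\ell$ qubits with $\ell\geq2$, and let $A$ consist of every fourth vertex. With probability $p$, all vertices of $A$ suffer a $\sigma_z$ error, and otherwise none does. Then
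\[\Gamma(\rho\to\psi)=1-h(p)/\ell.\]
In the CSS form of this state, ${\cal Z}$ is spanned by the closed neighborhoods of the vertices of one color. The elementwise product of two consecutive ones is a single vertex of the other color. So the products $u\odot u'$ with $u,u'\in{\cal Z}$ span $\Z_2^n$, which means that ${\cal M}_z=\{0\}$. Likewise, ${\cal M}_x=\{0\}$.

For the one-dimensional space $\W$ spanned by the syndrome of the error, it follows that $d_z(\W)+d_x(\W)=1$. The yield of Ref.~\cite{HDD} is therefore at most $1-h(p)$. The same holds for Ref.~\cite{HDD2}, where each measured copy reveals at most $\dim\W$ bits. Our loss is smaller by a factor of at least $\ell$. At $p=1/2$, both earlier yields vanish, while the optimum is $1-1/\ell$.

\section{Conclusion}

Hashing does not require a stabilizer state. By hashing the swap symmetry of pairs of copies, every fully entangled pure state can be distilled from weak noise with a loss of at most $H(\rho)/g(\psi)+O(\delta)$. The resulting order $\delta\log(1/\delta)$ is optimal, and so is the leading term of the cat state cost for the worst noise. For CSS states, party-dependent hash functions extend the known LP problem, and they attain the optimal yield for the graph states of section~\ref{secex}. For a general target and a given noise, the coefficients in (\ref{lower}) and (\ref{upper}) differ, and the exact coefficient remains open.

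\appendix

\section{Removing the last errors}\label{appsearch}

Let $\tau=(1-\epsilon)\phi+\epsilon\sigma$, with $\sigma$ orthogonal to $\phi$ and $\epsilon\leq2^{-s}$ for an integer $s\geq2$. We show that
\[\tau+O(s2^{-s/2})\,G\geq\phi.\]
Constants in this appendix may depend on $n$ and the dimensions. A bipartite counterpart is proved in Ref.~\cite{SS}. We may regard each copy as independently good, in the state $\phi$, or bad, in a pure state orthogonal to $\phi$.

First, party 1 can query coherently whether copy $l$ in a block of $L$ copies is bad, as in Ref.~\cite{BCW}. It copies the index $l$ in the computational basis and teleports one such register to each party. Controlled by the index, every party swaps its share of copy $l$ into a blank register and teleports that register to party 1. Party 1 flips a target qubit on the orthogonal complement of $\phi$, after which the other steps are undone. This is an exact query that leaves the copies unchanged. It costs $O(\log2L)$ cat states.

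Second, we define a routine with a threshold $t\leq L$. Exact amplitude amplification \cite{BHMT} with parameter $u$ makes $O(\sqrt{L/u})$ queries and returns a position. If exactly $u$ copies are bad, this position is bad with certainty. Following Ref.~\cite{GW}, we run it for $u=t,t-1,\ldots,1$. After each run, the returned copy is replaced by a fresh $\phi$, prepared by teleportation. If at most $u$ copies are bad before run $u$, then at most $u-1$ are bad after it. So the routine clears every block with at most $t$ bad copies, and it never creates a bad copy. It costs $O(\sqrt{Lt}\log2L)$ cat states.

Third, we apply the routine to nested blocks. Put
\[\epsilon_j=2^{-s-j},\qquad L_0=1,\qquad L_{j+1}=L_j/\epsilon_j.\]
At level $j=0,1,\ldots$, we treat blocks of size $L_{j+1}$ with threshold $4L_j$. We claim that before level $j$, the numbers of bad copies in the blocks of size $L_j$ are independent, each with mean at most $\epsilon_jL_j$. This holds for $j=0$. If it holds for $j$, the number $Y$ of bad copies in a block of size $L_{j+1}$ has mean at most $L_j$. As a sum of independent terms in $[0,L_j]$, it has variance at most $L_j^2$. Bad copies remain only if $Y>4L_j$, so their expected number after level $j$ is at most
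\[\frac{\mathbb{E}[Y^2]}{4L_j}\leq\frac{L_j}{2}=\epsilon_{j+1}L_{j+1}.\]
Different blocks are treated independently, and the claim follows.

Since $\log L_{j+1}\leq(j+1)(s+j)$, the cost per copy of all levels together is of order
\[\sum_{j\geq0}2^{-(s+j)/2}(j+1)(s+j)=O(s2^{-s/2}).\]

Finally, for $k$ copies let $R$ be the largest index with $L_R\leq\sqrt k$, and round $k$ up to a multiple of $L_R$. For fixed $s$, we have $R=\Omega(\sqrt{\log k})$. We carry out levels $0,\ldots,R-1$ and then run the routine once on all copies, with threshold $\lceil k\sqrt{\epsilon_R}\rceil$. By Markov's inequality, this last run leaves a bad copy with probability at most $\sqrt{\epsilon_R}\to0$. Its cost is $O((k\epsilon_R^{1/4}+\sqrt k)\log k)=o(k)$.

\section{Rotating to the target}\label{approt}

We show that $\phi+O(\delta)G\geq\psi$ when the pure state $\phi$ is within trace distance $2\delta$ of $\psi$. A similar reduction to weak gates is sketched for two parties in Ref.~\cite{SS}.

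Embed every local system in a register of qubits, and list all Hermitian Pauli strings, including the identity, as $P_1,\ldots,P_M$. They span the Hermitian matrices. So the map
\[(t_1,\ldots,t_M)\mapsto e^{it_1P_1}\cdots e^{it_MP_M}|\psi\rangle\]
into the unit sphere has a surjective derivative at zero. By the implicit function theorem, for small $\delta$ it reaches $|\phi\rangle$, up to a phase, with all $t_a=O(\delta)$. It therefore suffices to apply a single rotation $e^{itP}$, with $0<|t|<1$, to every copy at a cost of $O(|t|)$ cat states per copy.

We use the method of Ref.~\cite{CDKL}. The parties share $\chi_t$. Each applies its factor of $P$, controlled by its qubit of $\chi_t$, and then measures $\sigma_x$ on that qubit. This implements $\cos t\pm iP\sin t=e^{\pm itP}$. The sign is the product of the outcomes and is uniformly random. If it is wrong, the parties try again with the angle $2t$, then $4t$, and so on. Asymptotically, attempt $j=0,1,\ldots$ is needed for a fraction $2^{-j}$ of the copies.

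Let $R$ be the first index with $2^R|t|\geq1$. The copies left at that point are teleported to one party, rotated and sent back. By fact (ii) and $h(\sin^2x)=O(|x|^{3/2})$, the total cost per copy is of order
\[\sum_{j<R}2^{-j}(2^j|t|)^{3/2}+2^{-R}=O(|t|).\]

\end{document}
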